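\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\UP}{\mathsf{UP}}
\newcommand{\PH}{\mathsf{PH}}
\newcommand{\Dist}{\mathsf{Dist}}
\newcommand{\AvgP}{\mathsf{AvgP}}
\newcommand{\easy}{\Dist\NP\subseteq\AvgP}
\newcommand{\bits}{\{0,1\}}
\newcommand{\eps}{\epsilon}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\poly}{\mathrm{poly}}

\title{Worst-Case Hardness of NP in Heuristica}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\em If every $\NP$ problem is easy on average, must every $\NP$ problem have a subexponential worst-case algorithm?}
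Hirahara showed that if $\easy$, then languages with unique witnesses can be decided in time $2^{O(n/\log n)}$. Whether this extends to all of $\NP$ was left open, and the known oracle constructions do not rule it out.

We answer the relativized question in the negative. For every $\eps>0$ there is an oracle relative to which $\easy$, yet a language in $\NP\cap\coNP$ with $n$-bit witnesses needs randomized time $2^{(1-\eps)n}$ at every large length. The best previous lower bound was $2^{n/\omega(\log n)}$. With longer witnesses our bound exceeds any prescribed $2^{Cn}$, which matches the trivial upper bound $2^{O(n)}$. We also obtain a $2^{\Omega(n)}$ lower bound for circuits.

The deciding parameter is the number of witnesses. If $\easy$ and no instance has more than $2^k$ witnesses, then randomized time $2^{k+O(n/\log n)}$ suffices relative to every oracle, and time $2^{(1-\eps)k}$ is needed relative to ours. Both bounds come from repeatedly eliminating candidates.
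\end{abstract}

\section{Introduction}

Suppose that a solver for timetabling problems is never wrong but may give up, and that on any efficiently generated workload it can be tuned to give up as rarely as we like. A user arrives with one particular instance, and the solver gives up on it. She might build a new workload from the instances on which the solver gave up, tune the solver to that workload, and repeat. Each pass leaves fewer instances unsolved. Each pass also makes the workload more expensive, because its definition involves the solver of the previous pass. Does this process, or any other, reach her instance much sooner than exhaustive search would? Impagliazzo~\cite{I95} gave the name {\em Heuristica} to a world in which such solvers exist for all of $\NP$ although $\NP$ is hard in the worst case. We determine how hard $\NP$ can be in such a world, as far as relativizing arguments can tell.

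\subsection{Previous results}

\paragraph{Definition of easiness on average.}
We use the standard definitions~\cite{BT06a}. An ensemble $D=(D_n)$ is {\em samplable} if a randomized algorithm draws from $D_n$ in time polynomial in $n$. An {\em errorless scheme} for a language $L$ and an ensemble $D$ is a deterministic algorithm that, given $z$, $n$ and $\delta>0$, runs in time $\poly(|z|,n,1/\delta)$ and returns either the correct answer to ``$z\in L$?'' or the symbol $\bot$. For $z$ drawn from $D_n$, it must return $\bot$ with probability at most $\delta$. The statement $\easy$ means that every $L\in\NP$ has such a scheme for every samplable $D$. Relative to an oracle, the verifier, the sampler and the scheme may all make queries. Logarithms are to base~2.

Taking $D_n$ uniform on $\bits^n$ and $\delta=2^{-n-1}$ gives a trivial worst-case bound.

\begin{fact}\label{fact:trivial}
Relative to any oracle, if $\easy$, then every language in $\NP$ is decidable in time $2^{O(n)}$.
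\end{fact}

\paragraph{Languages with unique witnesses take time $2^{O(n/\log n)}$.}
Hirahara~\cite{H21} improved this bound for $\UP$, the class of languages whose instances each have at most one witness. He showed that $\easy$ puts $\UP$ in time $2^{O(n/\log n)}$. He obtained the same bound for $\NP$ under either of two stronger hypotheses: that the whole polynomial hierarchy is easy on average, or that the schemes for $\NP$ have efficiently recognizable failures. Chen, Hirahara and Vafa~\cite{CHV22} proved fine-grained variants. Goldberg, Kabanets, Lu and Oliveira~\cite{GKLO22} proved randomized versions, in which the bound for $\NP$ needs average-case easiness of $\Sigma_2^{\mathsf P}$. These works leave open the implication that has $\NP$ on both sides:
\begin{equation}\label{eq:question}
\easy\quad\Longrightarrow\quad \NP\subseteq\mathsf{DTIME}\big(2^{O(n/\log n)}\big)\,?
\end{equation}
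To our knowledge it has remained open even with randomized time $2^{o(n)}$ in the conclusion.

\paragraph{Relative to some oracles, $\NP$ takes time $2^{n/\omega(\log n)}$.}
Impagliazzo~\cite{I11} constructed an oracle relative to which $\easy$ while $\NP\cap\coNP$ needs circuits of size $2^{n^{\Omega(1)}}$. Hirahara and Nanashima~\cite{HN21} constructed one relative to which $\Dist\PH\subseteq\AvgP$ while $\UP\cap\mathsf{coUP}$ is hard for time $2^{n/\omega(\log n)}$. This is the strongest previous lower bound that we know of. It shows that Hirahara's theorems are nearly optimal among relativizing ones. It does not bear on~\eqref{eq:question}, since in that world all of $\PH$ is in time $2^{O(n/\log n)}$.

\paragraph{Other related work.}
Feigenbaum and Fortnow~\cite{FF93} and Bogdanov and Trevisan~\cite{BT06b} gave evidence against nonadaptive polynomial-time reductions from the worst case of $\NP$ to its average case. Goldberg, Hu, Lu, Lyu and Oliveira~\cite{GHLLO26} recently characterized the corresponding question for $\PH$ in terms of time-bounded Kolmogorov complexity, and derived a relativization barrier from the oracles above.

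The loop in Section~\ref{sec:upper} is modeled on an argument of Sheldon and Young~\cite{SY13} about a different problem. They showed that even a very poor Hamming approximation to $\NP$ witnesses would imply $\mathsf P=\NP$. Their algorithm keeps a universe of candidate witnesses. In each round it eliminates some of them, treats the survivors as a fresh universe, and rewrites the verifier accordingly. What such a loop achieves depends on how fast the universe shrinks compared with how fast the verifier grows. In their setting the verifier grows only additively, so removing a polynomial fraction per round is enough.

\subsection{New results}

\paragraph{$\NP$ can be easy on average and still need exhaustive search.}
The following is the case $k(n)=n$ of our main theorem (Thm.~\ref{thm:main}).
\begin{quote}\em
For every $\eps>0$ there is an oracle relative to which $\easy$, and some language in $\NP\cap\coNP$ with $n$-bit witnesses cannot be decided in randomized time $2^{(1-\eps)n}$.
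\end{quote}
The proof builds the oracle in rounds of random restrictions. Every instance starts out open, with all strings as candidate witnesses. In each round only a polynomial fraction of the candidates survive, and only a polynomial fraction of the instances stay open. When an instance is closed, we choose its answer at random and declare {\em all the surviving candidates} for that answer to be witnesses. As a result, anything that a nondeterministic machine might later find in an open instance is much more likely to be found already in a closed one. The machine's outcome is therefore almost always settled without reference to the open instances (Lemma~\ref{lem:step}), and the oracle publishes the settled outcomes.

Here ``polynomial'' refers to the running time of the machines served in the current round, which is squared from one round to the next. The total shrinkage is thus polynomial in the last running time. Exponentially many instances and candidates remain when that time becomes exponential, and we hide the hard problem among them.

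\paragraph{The trivial upper bound is the best one that relativizes.}
Taking $\eps=1/(C+2)$ and $k(n)=(C+2)n$ in Thm.~\ref{thm:main} gives a counterpart to Fact~\ref{fact:trivial}.

\begin{corollary}
For every positive integer $C$ there is an oracle relative to which $\easy$ and $\NP\cap\coNP\not\subseteq\mathsf{BPTIME}(2^{Cn})$. In particular, \eqref{eq:question} fails relative to an oracle, even with randomized time $2^{o(n)}$ in its conclusion.
\end{corollary}

The hard instances have at most one witness each, although other instances have many. So Hirahara's theorem for $\UP$ has no relativizing extension even to the promise version of $\UP$. Relative to the same oracle, $\NP\cap\coNP$ also needs circuits of size $2^{\Omega(n)}$ (Thm.~\ref{thm:circuits}).

\paragraph{The number of witnesses determines the exponent (upper bound).}
When an algorithm runs an elimination loop, it can eliminate candidate {\em instances}. Thm.~\ref{thm:upper} uses this to solve, in randomized time $2^{k+O(n/\log n)}$, any problem with at most $2^k$ witnesses per instance, however long the witnesses are. The proof relativizes, so Thm.~\ref{thm:main} is tight up to the factor $1-\eps$ in the exponent when $k=\omega(n/\log n)$. This upper bound is implicit in the methods of~\cite{H21,GKLO22}. We give a direct proof because the loop shows where many witnesses do harm, and the oracle causes exactly that harm.

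\paragraph{Sources of the techniques.}
Building the oracle in layers, each defined from a further random restriction, is due to Impagliazzo~\cite{I11} and is also the method of~\cite{HN21}. Our elimination step is a variant of H{\aa}stad's block restrictions~\cite{Has86}, and we analyze it by an encoding argument in the manner of Razborov~\cite{Raz95}. The new point is that this step lets the numbers of open instances and of candidate witnesses both shrink at only a polynomial rate while $\NP$ stays easy on average.

\section{$\NP$ can be easy on average and still need time $2^{(1-\eps)n}$}\label{sec:main}

We first define one step of elimination and show that it almost always settles the outcome of a nondeterministic computation. We then iterate the step to build the oracle.

A {\em cell} is a triple $(x,\sigma,w)$, where $x$ and $w$ are nonempty binary strings and $\sigma\in\bits$. The {\em row} $(x,k)$ consists of the cells with first entry $x$ and $|w|=k$. The bit $\sigma$ divides the row into two {\em sides}. Part of the oracle will be a function $F$ from cells to $\bits$. While $F$ is being built, each row is {\em open} or {\em closed}. In a closed row every cell has a value, and the 1's all lie on one side. In an open row some cells, the {\em candidates}, have no value yet, and all other cells have value~0.

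An {\em elimination step with parameter $p$} makes the following independent random choices.
\begin{itemize}
\item Each candidate {\em survives} with probability $p$. Otherwise it gets value 0.
\item Each open row stays open with probability $p$. Otherwise it is closed on a uniformly random side: its survivors on that side get value 1, and its other survivors get value 0.
\end{itemize}

A {\em term} is an assignment of values to finitely many cells that does not put 1's on both sides of any row. Its {\em width} is the number of these cells. A partial assignment $\rho$ {\em confirms} a term if it gives every cell of the term the same value as the term does. It {\em refutes} the term if it gives some cell the opposite value. A set of terms is {\em undecided} by $\rho$ if $\rho$ confirms none of them and leaves at least one unrefuted.

\begin{lemma}\label{lem:step}
Fix any state of the rows and a finite set $\T$ of terms of width at most $W$, where $W\ge1$. After an elimination step with parameter $0<p\le 1/(4W)$, the set $\T$ is undecided with probability at most $8pW$.
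\end{lemma}

\begin{proof}
Only the choices for the candidates that occur in $\T$, and for their rows, are relevant. Call a setting $\omega$ of these finitely many choices an {\em outcome}, and let $\rho_\omega$ be the resulting partial assignment to the cells that occur in $\T$. Fix an order on $\T$.

Let $\omega$ leave $\T$ undecided, and let $t$ be the first term that $\rho_\omega$ does not refute. Let $X$ be the set of rows in which some cell of $t$ still has no value. These rows are open under $\omega$, and $X\ne\emptyset$ because $t$ is not confirmed. Let $Y$ be the set of cells that still have no value and that $t$ sets to 0. Obtain an outcome $\omega'$ from $\omega$ by two changes. Close each row of $X$ on the side where $t$ has its 1's in that row (on side 0 if it has none), and let the cells of $Y$ fail to survive. Then
\[
\Pr[\omega]=\Pr[\omega']\,\Big(\frac{2p}{1-p}\Big)^{|X|}\Big(\frac{p}{1-p}\Big)^{|Y|}.
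\]

The changes affect only cells that had no value, so $\rho_{\omega'}$ extends $\rho_\omega$ and refutes all terms before $t$. By construction it confirms $t$. Hence $\omega'$ determines $t$, as the first term that $\rho_{\omega'}$ does not refute. Moreover, $\omega'$, $X$ and $Y$ together determine $\omega$. Given $\omega'$, the set $X$ is a nonempty subset of the at most $W$ rows that $t$ meets, and $Y$ is a subset of the at most $W$ cells of $t$. Summing over $\omega'$, $X$ and $Y$ bounds the probability in question by
\[
\Big(\Big(1+\frac{2p}{1-p}\Big)^{W}-1\Big)\Big(1+\frac{p}{1-p}\Big)^{W}
\;\le\;\frac{e^{3pW}-1}{1-pW}\;\le\;\frac43\cdot 6pW .
\]
The last step uses $e^y-1\le 2y$ for $0\le y\le 1$.
\end{proof}

For $0<\eps<1$, call an integer function $k$ {\em admissible} if $k(n)$ is computable without an oracle in time $\poly(n)$, $1\le k(n)\le n/\eps$, and $k(n)/\log n\to\infty$. Define
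\[
L_k=\{x: F(x,1,w)=1\text{ for some }w\in\bits^{k(|x|)}\}.
\]
A {\em witness} for $x$ is such a string $w$. A randomized algorithm is {\em correct} on an input if it gives the right answer with probability at least $2/3$.

\begin{theorem}\label{thm:main}
For every $0<\eps<1$ there is an oracle, including a function $F$ as above, relative to which the following hold.

\smallskip\noindent
{\em (i)} $\easy$.

\smallskip\noindent
{\em (ii)} For every admissible $k$, the language $L_k$ is in $\NP\cap\coNP$.

\smallskip\noindent
{\em (iii)} For every admissible $k$, every randomized algorithm running in time $2^{(1-\eps)k(n)}$, and all sufficiently large $n$, the algorithm is incorrect for $L_k$ on some $x\in\bits^n$ that has at most one witness.
\end{theorem}

\begin{proof}
We build the oracle at random and show that each part holds with probability one. For $i\ge1$ put
\[
T_i=2^{2^i},\qquad p_i=T_i^{-4},\qquad a=\lceil 16/\eps\rceil .
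\]
For an integer $k\ge 1$, let $\ell(k)$ be the number of indices $i\ge1$ with $T_i\le 2^{\eps k/16}$. Rows $(x,k)$ will take part in $\ell(k)$ elimination steps. Since $\sum_{i\le\ell}4\cdot 2^i<8\cdot 2^\ell$, we have
\begin{equation}\label{eq:params}
\prod_{i\le\ell(k)}p_i\;\ge\;2^{-\eps k/2}
\qquad\text{and}\qquad
T_{\ell(k)+1}^{\,a}\;>\;2^k .
\end{equation}

The oracle consists of $F$ and a table of values $A(i,M,z)\in\{0,1,\bot\}$, where $M$ is a nondeterministic oracle machine and $z$ is a string. Each value is stored in two oracle bits. Queries for $A(i,M,z)$ are padded so that their length is at least $T_i^a$ and is $O(T_i^a+|M|+|z|)$. In particular, a machine running for $T_i$ steps can ask for $A(j,\cdot,\cdot)$ only when $j<i$.

Suppose $A(j,\cdot,\cdot)$ is defined for all $j<i$. An {\em $i$-path} of a machine is a computation of at most $T_i$ steps in which the queries to $A$ receive their defined answers, and the queries to $F$ receive any answers that together form a term. We say that the path {\em records} this term. Let $\T_i(M,z)$ be the finite set of terms recorded by the accepting $i$-paths of $M$ on $z$. The construction is in Fig.~\ref{fig:oracle}.

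\begin{figure}[t]
\fbox{\parbox{0.97\textwidth}{
Initially every row is open and every cell is a candidate. For $i=1,2,\ldots$ do round $i$:

\smallskip
1. {\em Plant.} Close each open row $(x,k)$ with $\ell(k)=i-1$ as follows, independently for each row. Choose a uniformly random side. If that side has candidates, give value 1 to a uniformly random one of them. Give value 0 to all other candidates in the row.

\smallskip
2. {\em Eliminate.} Perform an elimination step with parameter $p_i$. Let $\rho_i$ be the resulting partial assignment.

\smallskip
3. {\em Publish.} For all $M$ and $z$, set $A(i,M,z)=1$ if $\rho_i$ confirms some term of $\T_i(M,z)$, set it to $0$ if $\rho_i$ refutes every term of $\T_i(M,z)$, and set it to $\bot$ otherwise.
}}
\caption{Construction of the oracle $(F,A)$.}\label{fig:oracle}
\end{figure}

Row $(x,k)$ is closed by round $\ell(k)+1$, so $F$ is defined everywhere. It extends every $\rho_i$, and no row has 1's on both sides. Lines 1 and 2 never consult $A$, so different rows of $F$ evolve independently.

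\medskip\noindent
{\em Proof of part (i): the published answers are correct.}
Call a computation {\em true} if its queries are answered by the final oracle. A true computation of at most $T_i$ steps is an $i$-path, and $\rho_i$ does not refute its term. Conversely, an $i$-path whose term $\rho_i$ confirms is a true computation. So if $A(i,M,z)\ne\bot$, then this value says correctly whether $M$ accepts $z$ within $T_i$ steps.

\medskip\noindent
{\em Proof of part (i): few answers are $\bot$.}
Fix a nondeterministic machine $M$ and a sampler $S$, both clocked to run in polynomial time whatever the oracle answers. Let $g(n)\ge n$ be a polynomial that bounds the time of $S(1^n)$ and the time of $M$ on any output of $S(1^n)$. Fix $i$ and $n$ with $g(n)\le T_i$, and fix the coins of $S$. Condition on everything that precedes line 2 of round $i$. This fixes two sets of terms of width at most $2T_i$:
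\begin{itemize}
\item $\mathcal S$, the terms recorded by the halting $i$-paths of $S(1^n)$;
\item $\mathcal C$, the unions $s\cup t$ that are terms, where $s$ is recorded by an $i$-path of $S(1^n)$ with some output $z'$, and $t\in\T_i(M,z')$.
\end{itemize}
Let $z$ be the output of the true run of $S(1^n)$. We claim that if $\rho_i$ leaves neither set undecided, then $A(i,M,z)\ne\bot$.

The term of the true run is unrefuted, so $\rho_i$ confirms some $s\in\mathcal S$. A confirmed path of $S$ is the true run, so $s$ is the term of that run. Suppose that $A(i,M,z)=\bot$. Then some $t\in\T_i(M,z)$ is unrefuted. The terms $s$ and $t$ agree on common cells. A row in which $s$ has a 1 is closed, so in that row both terms have 1's only where $\rho_i$ does. Thus $s\cup t$ is a term, and it is an unrefuted member of $\mathcal C$. Therefore $\rho_i$ confirms some $s'\cup t'\in\mathcal C$. The path recording $s'$ is again the true run, so $t'\in\T_i(M,z)$. Then $A(i,M,z)=1$, a contradiction.

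Apply Lemma~\ref{lem:step} to both sets, with $W=2T_i$ and $p=p_i$. Over the construction and the coins of $S$, the probability that $A(i,M,z)=\bot$ is at most $32T_i^{-3}$. By Markov's inequality, the construction satisfies
\begin{equation}\label{eq:fail}
\Pr_{z\leftarrow S(1^n)}[A(i,M,z)=\bot]\le 1/T_i
\end{equation}
except with probability $32T_i^{-2}$. At most $T_i$ positive values of $n$ have $g(n)\le T_i$, and $\sum_i 32/T_i$ converges. By the Borel--Cantelli lemma, with probability one there is an $i_0$ such that \eqref{eq:fail} holds whenever $i\ge i_0$ and $g(n)\le T_i$. With probability one this is so for all of the countably many pairs $(M,S)$.

The errorless scheme for $(M,S)$ is now immediate. Given $z$, $n$ and $\delta$, take the least $i\ge i_0$ with $T_i\ge\max(g(n),1/\delta)$. If the clock of $M$ on $z$ exceeds $T_i$, return $\bot$; this never happens for a sampled $z$. Otherwise return $A(i,M,z)$. Since $T_i=T_{i-1}^2$, the query has length $\poly(|z|,n,1/\delta)$.

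\medskip\noindent
{\em Proof of part (ii).}
Fix an admissible function and write $k=k(n)$. Imagine that the survival coin of every cell is tossed in every round, whether or not the cell is still a candidate. Call $n$ {\em regular} if
\begin{itemize}
\item[(a)] for every $x\in\bits^n$, each side of row $(x,k)$ has at least $2^{(1-\eps/2)k-1}$ cells whose coins say ``survive'' in all of the first $\ell(k)$ rounds, and
\item[(b)] at least $2^{n-\eps k/2-1}$ of these $2^n$ rows are open after round $\ell(k)$.
\end{itemize}
Each of these counts is binomial, and by~\eqref{eq:params} its mean $\mu$ is at least twice the stated threshold. By the Chernoff bound it falls below the threshold with probability at most $e^{-\mu/8}$. In (a) we have $\mu\ge 2^{k/2}=n^{\omega(1)}$, and in (b) we have $\mu\ge 2^{n/2}$ because $k\le n/\eps$. A union bound over the $2^{n+1}+1$ counts gives a failure probability that is summable in $n$. So with probability one all large $n$ are regular.

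At a regular length, (a) ensures that each row has a 1 on exactly one side, whichever way it is closed. Thus $x\notin L_k$ if and only if $F(x,0,w)=1$ for some $w\in\bits^k$. Apart from finitely many lengths, which can be tabulated, this is an $\NP$ verifier for the complement of $L_k$.

\medskip\noindent
{\em Proof of part (iii).}
Fix a randomized algorithm $B$, and cut it off after $Q=2^{(1-\eps)k}$ steps. By~\eqref{eq:params}, it can ask for $A(i,\cdot,\cdot)$ only when $i\le\ell(k)$. Those entries were defined before any row $(x,k)$ was planted.

Condition on all coins of the first $\ell(k)$ rounds, and suppose that $n$ is large and regular. Let $x_1,\ldots,x_n$ be the first $n$ strings of length $n$ whose rows $(x_j,k)$ are still open. Condition also on the final values in all other rows. Everything that $B$ can query is now fixed, except for the candidates in these $n$ rows. The rows are planted independently. Each receives a single 1, on a uniformly random side $\sigma_j$, and $x_j\in L_k$ exactly when $\sigma_j=1$. By (a), a given candidate is planted with probability at most $2^{-(1-\eps/2)k}$.

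Consider the {\em empty run} of $B$ on $x_j$, in which all candidates of the $n$ rows read as 0. Let $\alpha_j$ be its acceptance probability, which is fixed by the conditioning. Let $\beta_j$ be the probability, over the coins of $B$, that it queries a planted cell. Averaged over the planting,
\[
\E[\beta_j]\le Q\cdot 2^{-(1-\eps/2)k}=2^{-\eps k/2}.
\]
The true run agrees with the empty run unless the latter queries a planted cell. So the true acceptance probability is within $\beta_j$ of $\alpha_j$. If $\beta_j<1/6$, then $B$ can be correct on $x_j$ only if $\sigma_j$ equals the fixed bit that indicates whether $\alpha_j\ge1/2$. By Markov's inequality and the independence of the $\sigma_j$, the probability that $B$ is correct on all of $x_1,\ldots,x_n$ is at most
\[
6n\,2^{-\eps k/2}+2^{-n}.
\]
This is summable because $k/\log n\to\infty$. Hence with probability one $B$ is incorrect on some $x_j$ at every large length, and each $x_j$ has at most one witness. There are only countably many algorithms and admissible functions, so the theorem follows.
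\end{proof}

\section{The hard language also needs exponential-size circuits}

The proof of part (iii) used only $n$ of the planted rows. Using all of them makes the success probability small enough for a union bound over circuits. The size of an oracle circuit is its number of gates plus its number of wires.

\begin{theorem}\label{thm:circuits}
The oracle in Thm.~\ref{thm:main} can be chosen to have the following further property. If $k$ is admissible and $k(n)\le n/3$ for large $n$, then for all large $n$ no oracle circuit of size $2^{(1-\eps)k(n)}$ decides $L_k$ on $\bits^n$.
\end{theorem}

\begin{proof}
Keep the notation above. Condition on the first $\ell(k)$ rounds, with $n$ large and regular. Call a row $(x,k)$ with $|x|=n$ {\em special} if it is still open. By (b) there are at least $2^{5n/6-1}$ special rows. Condition on the final values in all other rows. As before, a circuit of size $Q\le 2^{n/3}$ can query nothing that depends on the remaining choices, except cells of special rows.

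Fix such a circuit and test it repeatedly. In one trial, take the first special row $(x,k)$ not yet revealed and evaluate the circuit on $x$. Then reveal that row and every special row that the circuit queried. Given the history of the trials, the unrevealed rows are still planted independently with their original distribution.

Now fix the values in all rows other than $(x,k)$, and consider the evaluation in which row $(x,k)$ reads as 0. The circuit can be right on $x$ only if the planted side equals the output of this evaluation, or this evaluation queries the planted cell. So, whatever the history, a trial succeeds with probability at most $1/2+2^{-\eps k/2}\le 2/3$.

A trial reveals at most $Q+1\le 2^{n/3+1}$ rows, so at least $J=\lfloor 2^{n/2-2}\rfloor$ trials can be run. The circuit is right on all inputs with probability at most $(2/3)^J$. There are $2^{O(Q\log Q)}\le 2^{O(n2^{n/3})}$ circuits. The resulting union bound is summable in $n$, so the property holds with probability one.
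\end{proof}

\section{Languages with $2^k$ witnesses take time $2^{k+O(n/\log n)}$}\label{sec:upper}

We now let the algorithm run the elimination loop. Its universe consists of the instances that it cannot yet solve. Sheldon and Young compact their universe by ranking it. Ours cannot be ranked efficiently, so we compact it by hashing, as in Impagliazzo and Levin~\cite{IL90}. Every step in this section relativizes.

\begin{lemma}\label{lem:universal}
Suppose $\easy$. There are a constant $c$ and a deterministic algorithm $H$ with the following properties. Let $t\ge2$ be a power of two, let $P$ be a nondeterministic program of at most $\log t$ bits, and let $1\le\lambda\le t$. For $z\in\bits^\lambda$, the call $H(P,z,t)$ takes time at most $t^c$, and either returns $\bot$ or says correctly whether $P$ accepts $z$ within $t$ steps. It returns $\bot$ for at most a $1/t$ fraction of these $z$.
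\end{lemma}

\begin{proof}
The accepted triples $(P,z,1^t)$ form a language in $\NP$. Given $t$, sample $P$ so that each program of at most $\log t$ bits has probability at least $1/(2t)$. Sample $\lambda$ uniformly from $\{1,\ldots,t\}$, and $z$ uniformly from $\bits^\lambda$. Run the errorless scheme for this ensemble with $\delta=1/(2t^3)$.
\end{proof}

The next lemma is Hirahara's direct-product argument~\cite{H21}, stated without Kolmogorov complexity. Arithmetic on vectors and matrices is modulo 2. We use two standard results.
\begin{itemize}
\item {\em Leftover hash lemma}~\cite{ILL89}. If $x$ is uniform in $Z\subseteq\bits^n$ and $G$ is a uniform $s\times n$ matrix, then $(G,Gx)$ is within statistical distance $\frac12\sqrt{2^s/|Z|}$ of uniform.
\item {\em Goldreich--Levin theorem}~\cite{GL89}. For $f:\bits^m\to\{-1,1\}$ let $\hat f(w)=\E_y[f(y)(-1)^{\langle y,w\rangle}]$. Given $\gamma>0$ and query access to $f$, a randomized algorithm running in time $\poly(m/\gamma)$ outputs a list that, with probability at least $1/2$, contains every $w$ with $|\hat f(w)|\ge\gamma$.
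\end{itemize}

\begin{lemma}\label{lem:round}
Let $D(G,u,K,v)\in\bits$ be a test, where $G$ is an $s\times n$ matrix, $u\in\bits^s$, $K$ is a $b\times m$ matrix, and $v\in\bits^b$. Put $\pi(x)=\Pr_{G,K,v}[D(G,Gx,K,v)=1]$.

\smallskip\noindent
{\em (i)} If $D=1$ on at least $3/4$ of all quadruples, then at most $2^{s+2}$ strings $x$ have $\pi(x)<1/2$. If $s=0$, none do.

\smallskip\noindent
{\em (ii)} Suppose that $\pi(x)\ge1/4$ and that $D(G,Gx,K,Kw)=0$ for all $G$ and $K$. Given $x$ and query access to $D$, a randomized algorithm running in time $2^b\poly(n,m,s,b)$ outputs a list that contains $w$ with probability at least $9/10$.
\end{lemma}

\begin{proof}
(i) Let $Z=\{x:\pi(x)<1/2\}$ be nonempty. For $x$ uniform in $Z$, the test separates $(G,Gx)$ from uniform by more than $1/4$. The leftover hash lemma gives $|Z|<2^{s+2}$. If $s=0$, then $\pi$ is constant and at least $3/4$.

(ii) Let $\theta_j$ be the probability that $D(G,Gx,K,v)=1$ when the first $j$ bits of $v$ are those of $Kw$ and the rest are uniform. Then $\theta_0\ge1/4$ and $\theta_b=0$, so $\theta_{j-1}-\theta_j\ge 1/(4b)$ for some $j$. A {\em context} consists of $G$, the rows of $K$ other than row $j$, and the bits of $v$ after bit $j$. Fix a context and set the first $j-1$ bits of $v$ to those of $Kw$. Let $f_\sigma(y)$ be the value of $2D-1$ when row $j$ is $y$ and $v_j=\sigma$. Averaging over contexts,
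\[
\theta_{j-1}-\theta_j=\tfrac14\,\E\big[\hat f_1(w)-\hat f_0(w)\big].
\]
Thus $\max_\sigma|\hat f_\sigma(w)|$ has mean at least $1/(2b)$, and is at least $1/(4b)$ for at least a $1/(4b)$ fraction of the contexts. For every $j$, draw $24b$ contexts. For each context, each setting of the first $j-1$ bits of $v$, and each $\sigma$, run the Goldreich--Levin algorithm on $f_\sigma$ with $\gamma=1/(4b)$. The lists all miss $w$ with probability at most $(1-1/(8b))^{24b}<1/10$.
\end{proof}

\begin{theorem}\label{thm:upper}
Suppose $\easy$. Let $V$ be a polynomial-time verifier whose witnesses have polynomial length $m(n)$. Let $k(n)\le m(n)$ be computable in polynomial time, and suppose that every instance of length $n$ has at most $2^{k(n)}$ witnesses. Then a randomized algorithm running in time $2^{k(n)+O(n/\log n)}$ finds, with probability at least $2/3$, a witness for any instance that has one.
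\end{theorem}

\begin{proof}
Take $H$ and $c$ from Lemma~\ref{lem:universal}, and let $n$ be large. Put
\[
r=\Big\lfloor\frac{\log n}{2\log(c+2)}\Big\rfloor,\qquad d=\lceil n/r\rceil,\qquad b=k+d+5,\qquad s_i=(r-i)d,\qquad t_i=t_0^{(c+2)^i},
\]
where $t_0=2^{c_0\lceil\log n\rceil}$ for a sufficiently large constant $c_0$. The algorithm is in Fig.~\ref{fig:alg}. The universes $U_i$ are never listed. Membership in $U_i$ is computed from the random strings $R_1,\ldots,R_i$ when it is needed.

\begin{figure}[t]
\fbox{\parbox{0.97\textwidth}{
On input $x\in\bits^n$, let $U_0=\bits^n$. For $i=1,\ldots,r$:

\smallskip
1. {\em Compact.} Let $P_i$ be the program that accepts $z=(R_1,\ldots,R_{i-1},G,u,K,v)$ iff there are $x'\in U_{i-1}$ and a witness $w$ for $x'$ with $Gx'=u$ and $Kw=v$. Here $G$ has $s_i$ rows and $K$ has $b$ rows.

\smallskip
2. Let $D_i(G,u,K,v)=1$ iff $H(P_i,z,t_i)$ says that $P_i$ does not accept $z$.

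\smallskip
3. {\em Eliminate.} Draw a list $R_i$ of $64n$ independent uniform triples $(G,K,v)$. Let $U_i$ consist of those $x'\in U_{i-1}$ for which fewer than $3/8$ of the triples have $D_i(G,Gx',K,v)=1$.

\smallskip
4. If $x\notin U_i$, run the algorithm of Lemma~\ref{lem:round}(ii) on $x$ and $D_i$. Check each listed string with $V$, output any witness found, and stop.
}}
\caption{Finding a witness by eliminating candidate instances.}\label{fig:alg}
\end{figure}

\medskip\noindent
{\em Running time.}
The program $P_i$ is a fixed text together with $n$ and $i$ in binary. By the recursion theorem it can produce $P_j$ for $j<i$. For large $c_0$ it has at most $\log t_0$ bits, and its input has at most $t_0$ bits. It guesses $x'$ and $w$, and tests $x'\in U_{i-1}$ by making $64n$ calls to $H$ for each $j<i$. This takes at most $\poly(n)\,t_{i-1}^c\le t_i$ steps. So Lemma~\ref{lem:universal} applies to $P_i$ and $t_i$.

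Since $(c+2)^r\le\sqrt n$, every call to $H$ takes time $2^{O(\sqrt n\log n)}$. The total time is $2^{b+O(\sqrt n\log n)}=2^{k+O(n/\log n)}$.

\medskip\noindent
{\em Correctness.}
Let $\pi_i$ be the function of Lemma~\ref{lem:round} for the test $D_i$. Two things can go wrong in round $i$. First, $R_1,\ldots,R_{i-1}$ may be such that $H$ returns $\bot$ on more than $1/8$ of the quadruples. By Markov's inequality this has probability at most $8/t_i$. Second, for some $x'$ the fraction computed in line 3 may differ from $\pi_i(x')$ by more than $1/8$. By Hoeffding's inequality this has probability at most $2^{n+1}e^{-2n}$. With probability $1-o(1)$ neither happens in any round. Assume so.

We show by induction that $|U_i|\le 2^{s_i+2}$. This holds for $i=0$, since $s_0\ge n$. If it holds for $i-1$, then the number of pairs $(x',w)$ in line 1 is at most
\begin{equation}\label{eq:pairs}
2^{s_{i-1}+2}\cdot 2^k=2^{s_i+b}/8 .
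\end{equation}
So for each $G$ and $K$, the program $P_i$ accepts at most $1/8$ of the pairs $(u,v)$. Hence $D_i=1$ on at least $3/4$ of the quadruples. Every $x'\in U_i$ has $\pi_i(x')<1/2$, and Lemma~\ref{lem:round}(i) completes the induction. Since $s_r=0$, it also gives $U_r=\emptyset$.

Thus $x\in U_{i-1}\setminus U_i$ for some $i$, and then $\pi_i(x)\ge1/4$. Let $w$ be a witness for $x$. The program $P_i$ accepts whenever $u=Gx$ and $v=Kw$, and $H$ is never wrong, so $D_i(G,Gx,K,Kw)=0$ for all $G$ and $K$. By Lemma~\ref{lem:round}(ii), line 4 finds a witness with probability at least $9/10$.
\end{proof}

The bound on the number of witnesses is used only in~\eqref{eq:pairs}, and there it is needed for the {\em other} instances in the universe. If they have many witnesses, their hash values can fill the compacted universe, and the scheme may then answer ``yes'' without revealing anything about $x$. In Section~\ref{sec:main}, the rows that close in each elimination step play this role for the rows that stay open.

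\section{What remains between the bounds}

For languages with $n$-bit instances and at most $2^k$ witnesses, where $k=O(n)$, the relativized picture is now nearly complete. The upper bound on the exponent is $k+O(n/\log n)$. Thm.~\ref{thm:main} matches the first term up to a factor $1-\eps$, and the oracle of~\cite{HN21} nearly matches the second. Our oracle depends on $\eps$, because its errorless schemes run in time polynomial of degree $O(1/\eps)$. We do not know whether a single oracle can force time $2^{(1-o(1))n}$ for $n$-bit witnesses.

We have not decided the unrelativized implication~\eqref{eq:question}. Our results show that a proof of it, or of any bound $2^{o(n)}$, must use a nonrelativizing property of $\NP$. Arithmetization is the obvious candidate. Lemma~\ref{lem:step} relies on each computation path reading few cells, and it does not apply to machines that can query a low-degree extension of $F$. This suggests the next question.
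\begin{quote}\em
Does $\easy$ imply that $\NP$ has subexponential algorithms, by an argument that algebrizes?
\end{quote}

\end{document}
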